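\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conjecture}[thm]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[New ramified primes in preimage fields]{An Asymptotic Zsigmondy Principle for Ramification of Rational Functions}
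\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\phi$ be a rational function of degree $d\ge2$ that is not postcritically finite, and let $K_n$ be the field of $n$th preimages of a non-exceptional point. We show that the primes that first ramify in $K_n$ have total logarithmic size $(\kappa_n+o(1))d^n$, where $\kappa_n$ is positive and periodic in $n$. In particular, a new prime ramifies at every large level, with no restriction on the critical orbits. For non-isotrivial maps over function fields of characteristic 0 the result is unconditional. Over number fields it uses the $abc$ conjecture and Vojta's conjecture for blowups of $\P^1\times\P^1$, and $abc$ alone gives it outside a set of levels of density zero.
\end{abstract}

\keywords{Arithmetic Dynamics, Ramification, abc Conjecture, Vojta's Conjecture}

\maketitle

\section{Introduction}

Throughout, $K$ is a number field or the function field of a curve over a field of constants $k$ of characteristic 0. We fix $\phi\in K(x)$ of degree $d\ge2$ and $\beta\in\P^1(K)$, and study the increasing sequence of fields
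\[K_n=K(\phi^{-n}(\beta)).\]
A point is \emph{wandering} if its forward orbit is infinite, \emph{exceptional} if its backward orbit is finite, and \emph{postcritical} if it equals $\phi^j(c)$ for a critical point $c$ and some $j\ge1$. The map is \emph{postcritically finite} if no critical point wanders. Over a function field it is \emph{isotrivial} if it is conjugate over $\Kb$ to a map with coefficients in $\bar k$. Call $(\phi,\beta)$ \emph{admissible} if $\phi$ is not postcritically finite, $\beta$ is not exceptional, and, in the function field case, $\phi$ is not isotrivial.

For admissible pairs, infinitely many primes ramify in $\bigcup K_n$ \cite{BIJJ}. The Zsigmondy principle for ramification is the stronger assertion that for every large $n$ some prime ramifies in $K_n$ but not in $K_{n-1}$. Bridy and Tucker \cite[Theorem 1.2]{BT} proved it, assuming $abc$ over number fields, when the critical points lie in at most $d-1$ wandering grand orbits. (Two points share a grand orbit when their forward orbits meet.) This covers polynomials, but a typical rational function has $2d-2$ such orbits. In general they obtained a new prime only at one of any two consecutive levels \cite[Theorem 1.3]{BT}.

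We remove the hypothesis on the critical orbits, and we replace the existence of one new prime by an asymptotic formula for all of them. For a finite prime $\p$ with residue field $k_\p$, put $N_\p=(\log\#k_\p)/[K:\Q]$ over number fields and $N_\p=[k_\p:k]$ over function fields. The \emph{weight} of a finite set $A$ of primes is $\|A\|=\sum_{\p\in A}N_\p$. Let $\cX(n)$ be the set of primes of $K$ that ramify in $K_n$ and in no $K_m$ with $m<n$.

\begin{thm}\label{main}
Let $(\phi,\beta)$ be admissible. If $K$ is a number field, assume the $abc$ conjecture and Vojta's conjecture for blowups of $\P^1\times\P^1$ (Conjecture \ref{vojta}) for the field generated over $K$ by the critical points. Then there is a periodic sequence of positive real numbers $\kappa_n$ such that
\[\|\cX(n)\|=(\kappa_n+o(1))\,d^n.\]
In particular, $\cX(n)$ is nonempty for all sufficiently large $n$.
\end{thm}

Say that two wandering points $a,b$ are \emph{related} if the points $(\phi^n(a),\phi^n(b))$ are not Zariski dense in $\P^1\times\P^1$. If the critical points are $K$-rational, no two wandering ones are related, and $\beta$ is neither periodic nor postcritical, then the proof gives
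\begin{equation}\label{generic}
\kappa_n=\sum_c h_\phi(c),
\end{equation}
the sum of the canonical heights of the distinct critical points.

Both hypotheses in the number field case follow from Vojta's conjecture with truncated counting functions. Proofs of that conjecture were announced in December 2026 by Alp\"oge and a collaborator and by OpenAI \cite{OpenAI}; see the account in \cite[\S1]{ALevin}. Granting either, Theorem \ref{main} is unconditional. We do not rely on these announcements, and we do not know how to reach every large level from $abc$ alone. We can reach almost every level. Call a set of positive integers \emph{sparse} if there is an $s$ such that, for each $L$, only finitely many intervals $[n,n+L]$ contain $s$ of its elements. Sparse sets have Banach density zero.

\begin{thm}\label{abconly}
Let $K$ be a number field and let $(\phi,\beta)$ be admissible. Assume only the $abc$ conjecture for the field generated over $K$ by the critical points. Then there is a periodic sequence $\kappa_n>0$ such that, for every $\epsilon>0$, the set of $n$ with
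\[\bigl|\,d^{-n}\|\cX(n)\|-\kappa_n\bigr|>\epsilon\]
is sparse. It is finite if the wandering critical points are pairwise related.
\end{thm}

Over function fields we obtain a complete answer.

\begin{cor}\label{classification}
Let $K$ be a function field of characteristic 0. Suppose that $\phi$ is postcritically finite, or that $\beta$ is exceptional, or that one change of coordinate over $\Kb$ makes both $\phi$ and $\beta$ constant. Then only finitely many primes ramify in $\bigcup K_n$. In every other case, $\cX(n)$ is nonempty for all large $n$.
\end{cor}

As in \cite{BT} and \cite{GNT}, we first use the ``Roth-$abc$'' inequality to trade ramified primes for primes at which a critical orbit meets $\beta$. Bridy and Tucker then subtract the weight of all primes that appeared at earlier levels. With $2d-2$ critical orbits this can exceed the contribution of any one orbit at level $n$, so we must understand how different orbits share primes.

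Related orbits can share a positive proportion of their primes. In Section \ref{related} we embed all the relations among them in the automorphism group of a single tower of rational curves. We prove that the shift generates a subgroup of finite index, and deduce that the old primes cannot cover a new level. Unrelated orbits share few primes, as we show in Section \ref{unrelated}. Under Vojta's conjecture this is an argument of Silverman and Huang \cite{Silverman,Huang}, which is also combined with $abc$ in \cite{Iso} to compare the preimage fields of two maps. Over function fields we use instead the rigidity theorems of G.~Levin \cite{GLevin} and Ji--Xie \cite{JX}. The proofs are completed in Sections \ref{proofs} and \ref{iso}.

\section{Preliminaries}

Until Section \ref{iso}, the pair $(\phi,\beta)$ is admissible, and we assume $abc$ for $K$ if $K$ is a number field.

\subsection{Heights}
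Let $h$ be the Weil height on $\P^1(K)$, normalized compatibly with the $N_\p$, and let $h_\phi=\lim d^{-n}h\circ\phi^n$. Then $h_\phi\circ\phi=dh_\phi$ and $h_\phi=h+O(1)$. Wandering points have $h_\phi>0$, by Northcott's theorem or by \cite{Baker}.

Let $C$ be a smooth projective geometrically integral curve over $K$, with a fixed model, and let $f\in K(C)$ be nonconstant. For a divisor $D$ and $z\in C(K)$, the ratio $h_D(z)/h(f(z))$ tends to $\deg D/\deg f$ as $h(f(z))\to\infty$. So if $D$ is effective,
\begin{equation}\label{curve}
\|\{\p: z\text{ meets }D\text{ modulo }\p\}\|\le\Bigl(\frac{\deg D}{\deg f}+o(1)\Bigr)h(f(z)).
\end{equation}
If $C$ has genus at least 2, then $C(K)$ has bounded height. This is Faltings's theorem over number fields, and follows from the theorems of Manin--Grauert and de Franchis over function fields.

For $a\in\P^1(K)$, let $A_n(a)$ be the set of primes modulo which $\phi^n(a)$ and $\beta$ have the same reduction. We put $A_n(a)=\emptyset$ if $\phi^n(a)=\beta$. Since $\|A_n(a)\|\le d^nh_\phi(a)+O(1)$, we have
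\begin{equation}\label{tail}
\sum_{1\le m\le n-\ell}\|A_m(a)\|=O(d^{n-\ell})
\end{equation}
uniformly in $n$ and $\ell$.

Let $D_L$ be the set $\phi^{-L}(\beta)$. The sequence $d^{-L}\#D_L$ decreases to a limit $\theta$. The backward orbit of $\beta$ is infinite and contains only finitely many points of each critical orbit. Hence some $D_j$ contains a point that is not postcritical, and $\theta\ge d^{-j}>0$.

\subsection{The $abc$ and Vojta conjectures}
Let $D\subset\P^1(\Kb)$ be finite and Galois stable, and let $F_D$ be a squarefree binary form over $K$ with zero set $D$. For $x\in\P^1(K)\setminus D$ put $v_\p(D,x)=v_\p(F_D(x))$, where $F_D$ and the coordinates of $x$ are scaled to be primitive at $\p$. Then
\begin{equation}\label{roth}
\begin{split}
(\#D-3)h(x)-O_D(1)&\le\sum_{v_\p(D,x)>0}N_\p\\
&\le\sum_\p v_\p(D,x)N_\p\le\#D\cdot h(x)+O_D(1).
\end{split}
\end{equation}
The first inequality is Roth-$abc$ \cite[Propositions 3.4 and 4.2]{GNT}, and it is our only use of $abc$. Over function fields it is unconditional, by Yamanoi's theorem \cite{Yamanoi}.

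\begin{lem}\label{size}
Let $a\in\P^1(K)$ be wandering. Then $\|A_n(a)\|=(\theta h_\phi(a)+o(1))d^n$. For fixed $L$ and large $n$, the primes with $v_\p(D_L,\phi^{n-L}(a))\ge2$ have weight at most $3d^{n-L}h_\phi(a)+O_L(1)$.
\end{lem}
\begin{proof}
For large $n$, a prime of good reduction lies in $A_n(a)$ exactly when $v_\p(D_L,\phi^{n-L}(a))>0$. Apply \eqref{roth}, and let $L\to\infty$ for the first assertion.
\end{proof}

The blowup of $\P^1\times\P^1$ along a finite set has canonical class $\mathcal O(-2,-2)$ plus the exceptional divisor. Vojta's conjecture for this surface therefore implies the following statement (see \cite{Silverman}), which is all that we use.

\begin{conjecture}\label{vojta}
Let $K$ be a number field, and let $Y\subset(\P^1\times\P^1)(\Kb)$ be finite and Galois stable. For all $K$-points $(x,y)$ outside some curve, the primes modulo which $(x,y)$ meets $Y$ have weight at most $3h(x)+3h(y)+O_Y(1)$.
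\end{conjecture}

\subsection{Base extension}
Let $K'/K$ be finite and let $\p$ be unramified in $K'$. For any $\q\mid\p$, the prime $\p$ ramifies in $K_n$ if and only if $\q$ ramifies in $K'K_n$ \cite[\S2.3]{BT}. Moreover $\sum_{\q\mid\p}N_\q/N_\p$ is a positive constant independent of $\p$. Passing to $K'$ thus multiplies $\|\cX(n)\|$ by a constant for large $n$. From now on we assume that all critical points lie in $\P^1(K)$, and we write $W$ for the set of wandering ones.

\section{Criteria for ramification}

The next two propositions refine the criteria of \cite[\S3]{BT} so that they remain useful when $\beta$ is postcritical. They are close to Beckmann's results on specializations of covers \cite{Beckmann}. Let $S$ be the finite set of primes at which $\phi$ has bad reduction or whose residue characteristic is positive and at most $d$. For $\p\notin S$, fix an extension of $v_\p$ to $\Kb$. The fibers and the ramification divisor of $\phi$ reduce to those of the reduced map, which is tamely ramified.

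\begin{prop}\label{necessary}
If $\p\notin S$ ramifies in $K_n$, then $\p\in A_m(c)$ for some critical point $c$ and some $1\le m\le n$.
\end{prop}
\begin{proof}
Inertia does not change reductions, so reduction is not injective on $D_n$. Let $m\ge1$ be least such that $D_m$ contains distinct congruent points $u,u'$. By minimality $\phi(u)=\phi(u')$; call this point $z$. Let $e$ be the local degree of the reduced map at the reduction of $u$. Counting multiplicities, the residue class of $u$ contains $e$ preimages of $z$ and $e-1$ critical points. At least two of these preimages are distinct, so they account for at most $e-2$ of the critical points.

Hence there is a critical point $c$ with $\phi(c)\equiv z$ and $\phi(c)\ne z$. By minimality again, $\phi(c)\notin D_{m-1}$. So $\phi^m(c)$ is congruent to $\beta$ and different from it.
\end{proof}

\begin{prop}\label{sufficient}
Let $c$ be a critical point, $\p\notin S$ and $L<n$. If $v_\p(D_L,\phi^{n-L}(c))=1$, then $\p$ ramifies in $K_n$.
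\end{prop}
\begin{proof}
Some $z\in D_n$ is congruent to $c$. Choose $\p$-integral coordinates over $K$ on the source and target of $\phi^{n-L}$ in which $c$ and its image are both $0$. On the residue class of $c$ we have
\[F_{D_L}(\phi^{n-L}(X),1)=a_0+a_2X^2+a_3X^3+\cdots,\]
with integral coefficients and $v_\p(a_0)=1$. This series vanishes at $z$, so $0<v_\p(z)\le1/2$.
\end{proof}

For a finite set $G\subset\P^1(K)$ of wandering points, put
\[\cY_G(n)=\bigcup_{a\in G}A_n(a)\setminus\bigcup_{a\in G}\ \bigcup_{1\le m<n}A_m(a).\]

\begin{cor}\label{XY}
We have $\|\cX(n)\|=\|\cY_W(n)\|+o(d^n)$.
\end{cor}
\begin{proof}
Let $E_m$ be the set of primes in $\bigcup_{c\in W}A_m(c)$ that are unramified in $K_m$. Lemma \ref{size} and Proposition \ref{sufficient}, with $L$ arbitrarily large, give $\|E_m\|=o(d^m)$. For a critical point $c\notin W$, the set $\bigcup_mA_m(c)$ is finite. By Proposition \ref{necessary}, the set of primes ramified in $K_n$ therefore agrees with $\bigcup_{c\in W}\bigcup_{1\le m\le n}A_m(c)$ outside the union of a fixed finite set and $\bigcup_{m\le n}E_m$. This union has weight $o(d^n)$. Apply this at levels $n$ and $n-1$.
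\end{proof}

\section{Related orbits}\label{related}

\subsection{Towers of curves}
Let $M$ be a field of transcendence degree one over $\Kb$, not necessarily finitely generated. A \emph{stage} of $M$ is a subfield $N\supsetneq\Kb$ that is finitely generated over $\Kb$. Call $M$ \emph{flat} if every stage has genus at most one. A \emph{full orbit} of $\phi$ in $M$ is a sequence $\bx=(x_i)_{i\in\Z}$ in $M\setminus\Kb$ with $\phi(x_i)=x_{i+1}$. The field $\Kb(\bx)=\bigcup_i\Kb(x_i)$ is flat.

Fix a full orbit $\bx$. There is a unique positive function $\delta$ on stages with
\[\delta(\Kb(x_0))=1,\qquad\delta(N)=[N':N]\,\delta(N')\quad\text{for }N\subset N'.\]
A \emph{cylinder} is the set of all places of $M/\Kb$ above a finite set of places of some stage. An example is the set $\{f=\beta\}$ of places where a nonconstant $f$ takes the value $\beta$. If $B_N$ denotes the set of restrictions to $N$ of the places in a cylinder $B$, put
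\[\vol_M(B)=\inf_N\delta(N)\,\#B_N.\]
The quantity $\delta(N)\#B_N$ does not increase as $N$ grows, so $\vol_M$ is finitely additive. For $M=\Kb(\bx)$ we have $\vol_M\{x_0=\beta\}=\theta$. Pulling a cylinder back to an algebraic extension does not increase its volume, and in an extension of degree $e$ it divides the volume by at most $e$.

The next lemma is close to Pakovich's description of towers of curves of genus at most one by orbifolds \cite{Pakovich}. A wandering critical point allows a short proof.

\begin{lem}\label{core}
In an algebraic closure $\Omega$ of $\Kb(\bx)$ there is a largest flat field $\cL$ containing $\Kb(\bx)$. It is finite over $\Kb(\bx)$. Moreover $\cL=\Kb(\mathbf t)$, where $\mathbf t$ is a full orbit of a map $\psi\in\Kb(x)$ of degree $d$ that is not postcritically finite.
\end{lem}
\begin{proof}
For a stage $N$ of genus $g_N$, put $\chi(N)=(2g_N-2)\delta(N)$. By Riemann--Hurwitz, $\chi$ does not decrease as $N$ grows. If $N\subset N'\cap N''$, Abhyankar's lemma bounds the ramification divisor of $N'N''/N'$ by the pullback of that of $N''/N$. Thus
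\[\chi(N'N'')\le\chi(N')+\chi(N'')-\chi(N).\]
Let $N',N''$ be stages of two flat extensions of $\Kb(\bx)$. Applying this inequality to $N'(x_i)$ and $N''(x_i)$ over $\Kb(x_i)$ gives $\chi(N'N'')\le2d^i$ for every $i\in\Z$. So the compositum is flat. Hence $\cL$ exists, and it is normal over $\Kb(\bx)$.

For $a\in\P^1(\Kb)$, the numbers $r_j(a)=1-d^{-j}\#\phi^{-j}(a)$ increase to a limit $r(a)$. Since $\sum_ar_j(a)=2-2d^{-j}$, we have $\sum_ar(a)=2$. There are infinitely many postcritical points, each with $r(a)>0$, so
\[\eta=\sum_{r(a)<1/2}r(a)>0.\]
Let $N\subset\cL$ be a finite Galois extension of $\Kb(x_i)$, with ramification index $e(a)$ over $x_i=a$. The field $N(x_{i-j})$ has genus at most one, so Riemann--Hurwitz over $\Kb(x_i)$ gives
\[\sum_a\max\bigl(1-1/e(a),\,r_j(a)\bigr)\le2.\]
Letting $j\to\infty$ shows that $1-1/e(a)\le r(a)$ for all $a$. In particular $e(a)=1$ when $r(a)<1/2$, and $\sum_a(1-1/e(a))\le2-\eta$. Therefore $N$ has genus zero and $[N:\Kb(x_i)]\le2/\eta$.

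There is thus a largest such extension $N_i$, and $N_{i+1}\subset N_i$. By normality $\cL=\bigcup N_i$, so $[\cL:\Kb(\bx)]\le2/\eta$. Extend the shift $x_i\mapsto x_{i+1}$ to a $\Kb$-automorphism $\sigma$ of $\Omega$. Then $\sigma\cL=\cL$ and $\sigma N_i=N_{i+1}$. Write $N_0=\Kb(t_0)$, put $t_i=\sigma^it_0$, and define $\psi,\pi$ by $t_1=\psi(t_0)$ and $x_0=\pi(t_0)$. We get $\pi\circ\psi^j=\phi^j\circ\pi$ for all $j$. Comparing degrees and branch points shows that $\psi$ has degree $d$ and infinitely many postcritical points.
\end{proof}

Let $\Gamma=\Aut(\cL/\Kb)$. The ratio $\lambda(\gamma)=\delta(\gamma N)/\delta(N)$ does not depend on the stage $N$, and $\lambda$ is a homomorphism with $\lambda(\sigma)=d$. The group acts on places, and $\vol_\cL(\gamma B)=\lambda(\gamma)\vol_\cL(B)$.

\begin{prop}\label{group}
\begin{itemize}
\item[(a)] Every full orbit of $\phi$ in $\cL$ is $\gamma\bx$ for some $\gamma\in\Gamma$.
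\item[(b)] The kernel of $\lambda$ is finite, and $d^{\Z}$ has finite index in $\lambda(\Gamma)$.
\end{itemize}
\end{prop}
\begin{proof}
(a) Given a full orbit $\by$, extend $x_i\mapsto y_i$ to an automorphism $\gamma$ of $\Omega$. Then $\gamma\cL$ is the largest flat field containing $\Kb(\by)$, so it contains $\cL$. It equals $\cL$ by the maximality of $\cL$.

(b) In this proof, critical points and orbits refer to $\psi$. In each grand orbit containing a wandering critical point, choose a point $o$ that can be written as $\psi^{m_c}(c)$, with $m_c\ge1$, for every critical point $c$ of that grand orbit. Let $m$ be the largest of all the $m_c$, and let $S_o$ be the set of points of $\psi^{-m}(o)$ at which $\psi^m$ ramifies. This set is nonempty. It contains no postcritical point, since $\psi^{m+j}(c)=o$ forces $m+j=m_c$. For $j\ge0$, consider the cylinder
\[Z(o,j)=\{t_{-j-m}\in S_o\}.\]
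A place of $\cL$ ramifies over $\Kb(t_0)$ exactly when some $t_i$ with $i<0$ takes a critical value $c$ there, meaning that $c$ is a critical point. Hence $Z(o,j)$ is precisely the set of places above $t_0=\psi^j(o)$ that ramify over $\Kb(t_0)$.

Let $\gamma\in\Gamma$, put $s_i=\gamma t_i$, and define $Z'(o,j)$ in the same way from the $s_i$. Fix $o$. We claim that for every large $j$ there are $o',j'$ with
\begin{equation}\label{share}
Z(o,j)=Z'(o',j').
\end{equation}
Choose $a\ge0$ with $s_0\in\Kb(t_{-a})$ and $t_0\in\Kb(s_{-a})$. For $j\ge a$, the function $t_{-a}$ is constant on $Z(o,j)$, so $s_0$ takes a single value $q_j$ there. The points $\psi^j(o)$ are distinct and $t_0$ is algebraic over $\Kb(s_0)$, so each value occurs only finitely often among the $q_j$.

For large $j$, the field $\Kb(t_0,s_0)$ is therefore unramified over both $t_0=\psi^j(o)$ and $s_0=q_j$. A place with these two values ramifies over $\Kb(t_0)$ if and only if it ramifies over $\Kb(s_0)$. Thus $q_j$ is postcritical. All but finitely many postcritical points have the form $\psi^{j'}(o')$ with $j'\ge a$, so $q_j$ has this form for large $j$, and $Z(o,j)\subset Z'(o',j')$. Since $t_0$ is constant on $Z'(o',j')$, the reverse inclusion holds as well. This proves \eqref{share}.

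The extension $\cL/\Kb(t_i)$ is unramified over points that are not postcritical. Taking volumes in \eqref{share} therefore gives
\[d^{-j}\,\#S_o=\lambda(\gamma)\,d^{-j'}\,\#S_{o'}.\]
This proves the assertion about $\lambda(\Gamma)$.

Now let $\lambda(\gamma)=1$. Then $|j-j'|\le b$, with $b$ an integer independent of $\gamma$. The sets $E_l=\psi^{-b-l}(S_o)$, for $l=0,1,2$, are disjoint. For every large $J$, applying \eqref{share} with $j=J-m-b-l$ gives
\[\{t_{-J}\in E_l\}=\{s_{-J}\in E'_l\}\qquad(l=0,1,2).\]
Here $\#E'_l=\#E_l$, and $E'_l$ is one of the finitely many sets $\psi^{-e}(S_{o'})$ with $0\le e\le2b+2$. None of these sets contains a postcritical point. So the divisors $t_{-J}^*E_l$ and $s_{-J}^*E'_l$ of $\Kb(t_{-J},s_{-J})$ are reduced, and hence equal.

For $l=1,2$, fix a rational function $R_l$ with divisor $\#E_0\cdot E_l-\#E_l\cdot E_0$. Do the same once for each possible triple $(E'_l)$, obtaining $R'_l$. Then
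\[R_l(t_{-J})=\xi_l\,R'_l(s_{-J}),\qquad\xi_l\in\Kb^\times.\]
Translation by $(\xi_1,\xi_2)$ in $\mathbb G_m^2$ carries the curve parametrized by $(R'_1,R'_2)$ onto the one parametrized by $(R_1,R_2)$. The divisors of $R_1,R_2$ are linearly independent, so the latter curve is not a coset of a subtorus, and its stabilizer is finite. Only finitely many $(\xi_1,\xi_2)$ can therefore occur.

Multiplying the numerators of all the possible $R_1(X)-\xi_1R'_1(Y)$, we obtain one nonzero polynomial $Q$ such that $Q(t_{-J},\gamma t_{-J})=0$ for every $\gamma\in\ker\lambda$ and all $J\ge J(\gamma)$. Distinct automorphisms differ on $t_{-J}$ for all large $J$. Hence $\#\ker\lambda\le\deg_YQ$.
\end{proof}

Conjugation by $\sigma$ permutes each fiber of $\lambda$. So $\sigma^r$ is central in $\Gamma$ for $r=(\#\ker\lambda)!$, an integer that depends only on $\phi$. The following consequence is the source of new primes.

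\begin{lem}\label{uncovered}
There is $\kappa>0$, depending only on $\phi$ and $\beta$, with the following property. Let $\bx,\by^1,\dots,\by^q$ be full orbits in a flat field $M$, and suppose that $\delta(\Kb(y^j_0))<\delta(\Kb(x_0))=1$ for all $j$. Then
\[\vol_M\Bigl(\{x_0=\beta\}\setminus\bigcup_j\{y^j_0=\beta\}\Bigr)\ge\kappa.\]
\end{lem}
\begin{proof}
We may enlarge $M$ to $\cL$. Let $B=\{x_0=\beta\}$, so that $\vol(B)\ge\theta/[\cL:\Kb(\bx)]$. By Proposition \ref{group}(a), the set in question is $B^*=B\setminus TB$ for a finite set $T\subset\Gamma$ on which $\lambda<1$. By Proposition \ref{group}(b), the series $\Lambda=\sum_{\lambda(\gamma)\le1}\lambda(\gamma)$ converges.

Let $T^i\subset\Gamma$ be the set of products of $i$ elements of $T$. Iterating $B\subset B^*\cup TB$ gives $B\subset\bigcup_{0\le i<p}T^iB^*\cup T^pB$. Hence
\[\vol(B)\le\Lambda\vol(B^*)+\vol(B)\sum_{\gamma\in T^p}\lambda(\gamma).\]
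The last sum is bounded by a tail of the series $\Lambda$ and tends to zero as $p\to\infty$. Thus $\vol(B^*)\ge\vol(B)/\Lambda$.
\end{proof}

\subsection{From places to primes}
Let $\cU$ be a nonprincipal ultrafilter on $\N$, and let $K^*=K^{\N}/\cU$. Since $K$ is algebraically closed in $K^*$, the ring $\Kb\otimes_KK^*$ is a field. A wandering point $a\in\P^1(K)$ defines a full orbit $\mathbf a^*$ in this field, whose $i$th term $a^*_i$ is the class of $(\phi^{n+i}(a))_n$.

Let $G\subset\P^1(K)$ be a finite nonempty set of wandering points, and suppose that the elements $a_0^*$, for $a\in G$, are pairwise algebraically dependent. Let $V_L\subset(\P^1)^G$ be the locus of $(a^*_{-L})_{a\in G}$. It is a geometrically integral curve over $K$. It contains
\[z_{n-L}=(\phi^{n-L}(a))_{a\in G}\]
for all $n$ in some member of $\cU$. These points have unbounded height, so $V_L$ has geometric genus at most one. Thus
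\[M=\Kb(\mathbf a^*:a\in G)=\bigcup_L\Kb(V_L)\]
is flat.

Take one of the $\mathbf a^*$ as $\bx$, so that $M\subset\cL$. Each $\mathbf a^*$ has the form $\gamma\bx$, and $\sigma^r$ is central, so $\sigma^ra^*_i=\phi^r(a^*_i)$. It follows that $V_L$ is invariant under the coordinatewise action of $\phi^r$. Consequently,
\begin{equation}\label{class}
\begin{gathered}
z_{n-L}\in V_L\text{ for all large $n$ in the residue class}\\
\text{modulo $r$ that belongs to $\cU$.}
\end{gathered}
\end{equation}

\begin{lem}\label{DML}
Being related is an equivalence relation on the wandering points of $\P^1(K)$, and $a$ is related to $\phi(a)$. If $a$ and $b$ are unrelated, each curve contains only finitely many of the points $(\phi^n(a),\phi^n(b))$.
\end{lem}
\begin{proof}
If $a,b$ are related, then $a^*_0,b^*_0$ are algebraically dependent for every $\cU$. If $a^*_0,b^*_0$ are dependent for one $\cU$, then the orbit of $(a,b)$ enters the periodic curve $V_0$, so $a,b$ are related. All the assertions follow, since every infinite subset of $\N$ belongs to some $\cU$.
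\end{proof}

The last assertion is a case of the dynamical Mordell--Lang conjecture for split maps, on which see \cite{XYZ,Zhang}; we claim no novelty for it.

\begin{prop}\label{oneclass}
Let $G\subset\P^1(K)$ be a finite nonempty set of pairwise related wandering points. Then $d^{-n}\|\cY_G(n)\|$ has a positive limit along each residue class modulo $r$. If $G=\{a\}$ and $\beta$ is neither periodic nor postcritical, the limit is $h_\phi(a)$.
\end{prop}
\begin{proof}
Fix the class, take all limits along it, and choose $\cU$ containing it. Let $H=\max_{a\in G}h_\phi(a)$, and let $\bx$ be the full orbit of a point attaining $H$. Comparing heights on $V_L$ gives
\begin{equation}\label{degrees}
\delta(\Kb(a^*_i))=d^ih_\phi(a)/H.
\end{equation}

Fix $\ell\ge1$ and let $I=G\times\{-\ell,\dots,0\}$. For nonempty $J\subset I$, let $A_J(n)$ be the set of primes $\p$ for which $\{(a,i)\in I:\p\in A_{n+i}(a)\}=J$. Let $B_J$ be the cylinder of places of $M$ at which $\{(a,i)\in I:a^*_i=\beta\}=J$.

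For $L\ge\ell$, the cylinder $B_J$ is pulled back from a reduced $K$-rational divisor $D$ on the normalization $C$ of $V_L$. Discard finitely many primes so that $C$ and the maps $a^*_i$, for $(a,i)\in I$, have good reduction, and so that the points of $\bigcup_I(a^*_i)^{-1}(\beta)$ remain distinct. By \eqref{class}, the point $z_{n-L}$ lifts to $C(K)$ for large $n$. It meets $D$ modulo each remaining prime of $A_J(n)$. Apply \eqref{curve} with $f=x_0$ and then let $L\to\infty$, to get
\begin{equation}\label{upper}
\limsup d^{-n}\|A_J(n)\|\le H\vol_M(B_J).
\end{equation}
On the other hand, for each $(a,i)\in I$, Lemma \ref{size} gives
\[\lim\sum_{J\ni(a,i)}d^{-n}\|A_J(n)\|=\theta d^ih_\phi(a)\ge H\sum_{J\ni(a,i)}\vol_M(B_J).\]
The inequality holds because the last sum is $\vol_M\{a^*_i=\beta\}$, which we may bound using the stages $\Kb(a^*_{i-L})$ and \eqref{degrees}. Together with \eqref{upper}, this forces $d^{-n}\|A_J(n)\|\to H\vol_M(B_J)$ for every $J$.

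Sum over the nonempty $J\subset G\times\{0\}$. By \eqref{tail}, the sum of the $d^{-n}\|A_J(n)\|$ is $d^{-n}\|\cY_G(n)\|+O(d^{-\ell})$. Hence
\[\lim d^{-n}\|\cY_G(n)\|=H\lim_{\ell\to\infty}\vol_M\Bigl(\bigcup_{a\in G}\{a^*_0=\beta\}\setminus\bigcup_{a\in G}\bigcup_{i=-\ell}^{-1}\{a^*_i=\beta\}\Bigr).\]
A shift of a full orbit is a full orbit, and \eqref{degrees} is less than 1 for $i<0$. By Lemma \ref{uncovered} the limit is at least $\kappa H$. In the special case of the statement, the cylinders $\{a^*_i=\beta\}$ are disjoint and $\theta=1$, so the limit is $H$.
\end{proof}

\section{Unrelated orbits}\label{unrelated}

In this section $a,b\in\P^1(K)$ are unrelated wandering points. We write $x_n=\phi^n(a)$, $y_n=\phi^n(b)$ and
\[w_n(a,b)=d^{-n}\|A_n(a)\cap A_n(b)\|.\]
If a prime of good reduction lies in $A_n(a)\cap A_n(b)$, then $(x_{n-L},y_{n-L})$ meets $D_L\times D_L$ modulo that prime.

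\subsection{Number fields}
The first proposition follows \cite{Silverman,Huang}. The second uses an auxiliary polynomial, as in the gcd bound of Garc\'ia-Fritz and Pasten \cite{GFP}, at several levels at once.

\begin{prop}\label{gcdvojta}
If $K$ is a number field satisfying Conjecture \ref{vojta}, then $w_n(a,b)\to0$.
\end{prop}
\begin{proof}
Take $Y=D_L\times D_L$. By Lemma \ref{DML}, the point $(x_{n-L},y_{n-L})$ avoids the exceptional curve for large $n$. So $\limsup w_n(a,b)\le3d^{-L}(h_\phi(a)+h_\phi(b))$ for every $L$.
\end{proof}

\begin{prop}\label{gcdsparse}
For every $\epsilon>0$, the set of $n$ with $w_n(a,b)\ge\epsilon$ is sparse.
\end{prop}
\begin{proof}
Let $I\subset\{0,\dots,L\}$ have $s$ elements. To a point $Q$ of $\bigcup_{i\in I}D_i\times D_i$ assign the multiplicity $m_Q=\sum d^{L-i}$, summed over the $i\in I$ with $Q\in D_i\times D_i$. If $i$ is the least such index, then $m_Q\le2d^{L-i}$, so vanishing to order $m_Q$ at $Q$ imposes at most $3d^{2(L-i)}$ linear conditions. There are at most $3sd^{2L}$ conditions in all, and they are Galois stable. Hence they are satisfied by a nonzero form $F$ over $K$ of bidegree $(e,e)$, where $e=\lceil2\sqrt s\,\rceil d^L$.

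By Lemma \ref{DML}, $F(x_n,y_n)\ne0$ for large $n$. Discard the bad primes, the primes at which two points $Q$ collide, and those that ramify in $K_L$. At any other prime, with primitive coordinates, $v_\p(F(x_n,y_n))$ is at least the sum of $d^{L-i}$ over the $i\in I$ with $\p\in A_{n+i}(a)\cap A_{n+i}(b)$. The sum of these valuations, weighted by $N_\p$, is at most $e(h(x_n)+h(y_n))+O_F(1)$. Dividing by $d^{n+L}$ gives
\[\sum_{i\in I}w_{n+i}(a,b)\le\lceil2\sqrt s\,\rceil\,(h_\phi(a)+h_\phi(b))+o(1).\]
Choose $s$, independently of $L$, so that the main term is less than $s\epsilon$. For each $L$ there are only finitely many $I$, and the result follows.
\end{proof}

\subsection{Function fields}
We need two theorems on the measure of maximal entropy $\mu_f$ of a complex rational map $f$ of degree at least two. They hold whenever $f$ is not Latt\`es and not semiconjugate to a power map, and so whenever $f$ is not postcritically finite. Let $U$ be a disc with $\mu_f(U)>0$. A \emph{symmetry} on $U$ is a holomorphic map $g:U\to\P^1(\C)$ such that $g^*\mu_f$ is a positive multiple of $\mu_f|_U$. A symmetry is nonconstant.

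\begin{thm}\label{rigidity}
Suppose that $f$ is not postcritically finite.
\begin{itemize}
\item[(a)] (Levin \cite[Theorem 1]{GLevin}; see also \cite[Theorem 2.1]{DFG}.) A normal family of symmetries on $U$ with no constant limit function is finite.
\item[(b)] (Ji--Xie \cite[Theorem 1.7]{JX}.) The graph of a symmetry lies in an irreducible algebraic curve that is preperiodic under $(f^p,f^q)$ for some $p,q\ge1$.
\end{itemize}
\end{thm}

Part (b) is stated in \cite{JX} for injective maps; one applies it on a small disc about a Julia point where $g'\ne0$. The curve in (b) contains infinitely many preperiodic points. It is therefore defined over the algebraic closure of any field of definition of $f$.

The proof below counts inverse branches, as in the theory of laminar currents (compare \cite{DTGV}). Applying local rigidity at parameters typical for a bifurcation measure is an idea of Ji and Xie. See \cite{DAO} for their closely related results on unlikely intersections.

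\begin{prop}\label{gcdff}
If $K$ is a function field, then $w_n(a,b)\to0$.
\end{prop}
\begin{proof}
Weights count geometric points of the base curve, so we are free to change the field of constants. Assume that $K=\C(B)$, with $B,\phi,a,b,\beta$ defined over a countable algebraically closed field $k_0\subset\C$. We view points of $\P^1(K)$ as maps $B\to\P^1$. Let $B^\circ$ be the locus of good reduction. Call $t\in B(\C)$ \emph{generic} if $t\notin B(k_0)$. Evaluation at a generic $t$ embeds $k_0(B)$ in $\C$, so $\phi_t$ is not postcritically finite and $\beta(t)$ is not exceptional for it.

Give $B$ and $\P^1$ smooth area forms of mass one, and call the second $\omega$. The Green current $T=\lim d^{-n}(\phi^n)^*\omega$ on $B^\circ\times\P^1$ differs from $\omega$ by $dd^c$ of a continuous function. Its pullback by a holomorphic map from a Riemann surface is thus a positive measure without atoms, which varies weakly continuously with the map. Its restriction $\mu_t$ to $\{t\}\times\P^1$ is the measure of maximal entropy of $\phi_t$. By \cite{Lyubich}, for generic $t$,
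\begin{equation}\label{lyubich}
\mu_{t,L}:=d^{-L}(\phi_t^L)^*\delta_{\beta(t)}\longrightarrow\mu_t\qquad(L\to\infty).
\end{equation}

The bifurcation measure $m_a=(\id,a)^*T$ on $B^\circ$ satisfies $(\id,x_m)^*T=d^mm_a$. Its total mass is $h_\phi(a)$ (see \cite{DeMarco} and \cite[Theorem B]{GV}), and it is carried by the generic points. For any smooth probability form $\omega'$ on $\P^1$,
\begin{equation}\label{smooth}
d^{-m}x_m^*\omega'\longrightarrow m_a\quad\text{weakly on }B.
\end{equation}
Indeed, on $B^\circ$ the difference is $d^{-m}dd^c$ of a locally uniformly bounded function, and the total masses converge. Define $m_b$ in the same way.

Take any sequence of $n$ along which $d^{-n}\sum_{t\in A_n(a)\cap A_n(b)}\delta_t$ converges to a measure $\xi$ on $B$. We must show that $\xi=0$. Fix $\eta>0$.

\smallskip
\emph{Step 1: inverse branches.}
Cover $\P^1$ by finitely many discs $U_l$ of a small radius $\rho$, with overlap bounded by an absolute constant. Let $(\zeta_l)$ be a partition of unity with $\zeta_l$ compactly supported in $U_l$. Let $\cH_l$ be the space of pairs of holomorphic maps $\tau:U_l\to B$ and $g:U_l\to\P^1$, each of area at most $1/2$ counted with multiplicity. This space is compact for locally uniform convergence. Otherwise the Brody--Zalcman lemma would give a nonconstant map from $\C$ to $B$ or $\P^1$ of area at most $1/2$, contradicting Picard's theorem.

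A \emph{branch of level $m$} is a pair $(\tau,g)\in\cH_l$ with $x_m\circ\tau=\id$ and $g=y_m\circ\tau$. For fixed $l$ and $m$, the images $\tau(U_l)$ are disjoint. Let $\nu_{l,m}$ be $d^{-m}$ times the counting measure on these branches.

A component of $x_m^{-1}(U_l)$ of degree $e\ge2$ carries ramification at least $e-1\ge e/2$, and the total ramification of $x_m$ is $2\deg x_m+O(1)$. At most $1+2\int_{x_m^{-1}(U_l)}y_m^*\omega$ components of degree one violate an area bound. By the bounded overlap, for large $m$,
\[\sum_l\bigl(d^{-m}\deg x_m-\nu_{l,m}(\cH_l)\bigr)\le C_1,\]
where $C_1$ does not depend on $\rho$. Choose a compact set $B_\eta\subset B^\circ$ with $m_a(B\setminus B_\eta)\le\eta$. Then fix $\rho$ so small that $C_1\mu_t(U_l)\le\eta$ for all $l$ and all $t\in B_\eta$.

After passing to a subsequence of $n$, we may assume that $\nu_{l,n-L}$ converges to a measure $\nu_l^L$ for every $l$ and $L$. The areas of the maps $\tau$ of one level sum to at most one. So $\nu_l^L$ is carried by pairs $(t,g)$ whose first entry is a constant map. Its projection $\bar\nu_l^L$ to $B$ satisfies $\bar\nu_l^L\le m_a$, by \eqref{smooth} with $\omega'$ supported in $U_l$. Also $\sum_l(m_a-\bar\nu_l^L)(B)\le C_1$. Treating $B_\eta$ and its complement separately, we obtain
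\begin{equation}\label{deficit}
\sum_l\int\mu_t(\zeta_l)\,d(m_a-\bar\nu_l^L)(t)\le2\eta.
\end{equation}

\smallskip
\emph{Step 2: counting solutions of $x_n(t)=\beta(t)$.}
Fix $L$, a continuous function $\chi:B\to[0,1]$, and a closed set $Y\subset B^\circ\times\P^1\times\P^1$. Let $\Sigma_n(\chi,Y)$ be $d^{-n}\sum\chi(t)$, summed with multiplicity over the solutions $t\in B^\circ$ for which $(t,x_{n-L}(t),y_{n-L}(t))\notin Y$.

For $(\tau,g)\in\cH_l$, put $f_l(\tau,g)=d^{-L}\sum\zeta_l(u)\chi(\tau(u))$. This sum runs, with multiplicity, over the isolated solutions $u\in\tau^{-1}(B^\circ)$ of $\phi^L_{\tau(u)}(u)=\beta(\tau(u))$ for which $(\tau(u),u,g(u))\notin Y$. By Hurwitz's theorem, $f_l$ is lower semicontinuous. Since $\Sigma_n(\chi,Y)\ge\sum_l\int f_l\,d\nu_{l,n-L}$, we get
\begin{equation}\label{lower}
\liminf_n\Sigma_n(\chi,Y)\ge\sum_l\int\chi(t)\int_{(t,u,g(u))\notin Y}\zeta_l\,d\mu_{t,L}(u)\;d\nu_l^L(t,g).
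\end{equation}

By \eqref{lyubich} and dominated convergence, the numbers
\[\epsilon_L=\sum_l\int|\mu_{t,L}(\zeta_l)-\mu_t(\zeta_l)|\,dm_a\]
tend to zero. Taking $Y=\emptyset$, using \eqref{deficit} and letting $L\to\infty$ gives $\liminf\Sigma_n(\chi,\emptyset)\ge\int\chi\,dm_a-2\eta$. This argument applies to every $\eta$, every $\chi$ and every initial sequence of $n$. The total number of solutions is $d^nh_\phi(a)+O(1)$. Hence
\begin{equation}\label{equi}
\Sigma_n(\chi,\emptyset)\longrightarrow\int\chi\,dm_a.
\end{equation}
In particular $\xi\le m_a$, and by symmetry $\xi\le m_b$. Write $m_a=\alpha\cdot(m_a+m_b)$ with $\alpha:B\to[0,1]$ Borel. Then $\xi$ is carried by
\[E=\{t\text{ generic}:0<\alpha(t)<1\}.\]

\smallskip
\emph{Step 3: the limit branches are symmetries.}
We claim that for $\nu_l^L$-almost every $(t,g)$,
\begin{equation}\label{symmetry}
\alpha(t)\,g^*\mu_t=(1-\alpha(t))\,\mu_t\quad\text{on }U_l.
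\end{equation}
Take $\zeta\in C_c(U_l)$ with $|\zeta|\le1$ and a continuous $\tilde\alpha:B\to[0,1]$. The function
\[\Delta(\tau,g)=\int\zeta\cdot\bigl[(1-\tilde\alpha\circ\tau)\,(\tau,\id)^*T-(\tilde\alpha\circ\tau)\,(\tau,g)^*T\bigr]\]
is continuous on the open set where $\tau(\operatorname{supp}\zeta)\subset B^\circ$. Extend it by zero, so that $|\Delta|$ is lower semicontinuous. On a branch of level $m$, the bracket is the pullback by $\tau$ of $d^m(\alpha-\tilde\alpha)(m_a+m_b)$. The branches have disjoint images, so
\[\int|\Delta|\,d\nu_l^L\le\liminf_n\int|\Delta|\,d\nu_{l,n-L}\le\int|\alpha-\tilde\alpha|\,d(m_a+m_b).\]
Let $\tilde\alpha\to\alpha$ almost everywhere for $m_a+m_b$, and apply Fatou's lemma, recalling that $\bar\nu_l^L\le m_a$. Letting $\zeta$ run through a countable dense set proves \eqref{symmetry}.

\smallskip
\emph{Step 4: one curve contains most limit branches.}
Let $t\in E$ and suppose that $\mu_t(U_l)>0$. The maps $g$ with $(t,g)\in\cH_l$ that satisfy \eqref{symmetry} form a compact family of symmetries. By Theorem \ref{rigidity} this family is finite, and each graph lies in a curve that is algebraic over $k_0(B)$. So there is a curve $V\subset\P^1\times\P^1$ over $k_0(B)$, possibly reducible, whose specialization $V_t$ contains all these graphs for all such $l$.

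Let $E_V$ be the set of $t\in E$ for which a given $V$ has this property. It is measurable, since $E\setminus E_V$ is a finite union of projections of Borel sets. There are countably many $V$, and they are closed under finite unions. We can therefore fix $V$, \emph{independently of $L$}, with $m_a(E\setminus E_V)\le\eta$. The measures $\xi$ and $m_a|_{B\setminus E}$ are mutually singular, so we can also fix a continuous $\chi:B\to[0,1]$ with
\[\int(1-\chi)\,d\xi\le\eta,\qquad\int_{B\setminus E}\chi\,dm_a\le\eta.\]

\smallskip
\emph{Step 5: conclusion.}
Let $\mathcal V$ be the closure of $V$ in $B^\circ\times\P^1\times\P^1$. Let $Y$ be the union of those irreducible components of the curve
\[\{(t,u,v):\phi_t^L(u)=\phi_t^L(v)=\beta(t)\}\]
that are not contained in $\mathcal V$. The set $Y\cap\mathcal V$ is finite and defined over $k_0$, so it has no point above a generic $t$. Thus for almost every $(t,g)$ with $t\in E_V$ and $\mu_t(U_l)>0$, the graph of $g$ misses $Y$. By \eqref{lower} and \eqref{deficit},
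\[\liminf_n\Sigma_n(\chi,Y)\ge\int_{E_V}\chi\,dm_a-2\eta-\epsilon_L\ge\int\chi\,dm_a-4\eta-\epsilon_L.\]

For $t\in A_n(a)\cap A_n(b)\cap B^\circ$, the point $(t,x_{n-L}(t),y_{n-L}(t))$ lies in $Y$ or in $\mathcal V$. By the last display and \eqref{equi}, the parameters of the first kind contribute at most $4\eta+\epsilon_L$ to $\int\chi\,d\xi$. By Lemma \ref{DML}, $(x_{n-L},y_{n-L})\notin V$ for large $n$. So there are $O_V(d^{n-L})$ parameters of the second kind. Altogether,
\[\xi(B)\le5\eta+\epsilon_L+O_V(d^{-L}).\]
Let $L\to\infty$ and then $\eta\to0$.
\end{proof}

\section{Proofs of Main Theorems}\label{proofs}

Using Lemma \ref{DML}, partition the nonempty set $W$ into classes $G_1,\dots,G_q$ of related points. By Proposition \ref{oneclass}, there is a sequence $\kappa_n>0$ of period $r$ with
\[\sum_j\|\cY_{G_j}(n)\|=(\kappa_n+o(1))d^n.\]
We have $\cY_W(n)\subset\bigcup_j\cY_{G_j}(n)$. Suppose that a prime of $\cY_{G_j}(n)$ is missing from $\cY_W(n)$, or also belongs to some $\cY_{G_i}(n)$ with $i\ne j$. Then it lies in $A_n(c)\cap A_m(c')$ for some $c\in G_j$, $c'\in W\setminus G_j$ and $m\le n$. Corollary \ref{XY} and \eqref{tail} now give, for every fixed $\ell$,
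\begin{equation}\label{final}
\bigl|\,d^{-n}\|\cX(n)\|-\kappa_n\bigr|\le\sum_{(c,c')}\ \sum_{i=0}^{\ell-1}w_{n-i}(\phi^i(c),c')+Cd^{-\ell}+o(1).
\end{equation}
Here $(c,c')$ runs over the ordered pairs of unrelated points of $W$, and $C$ does not depend on $\ell$. Each pair $(\phi^i(c),c')$ is also unrelated.

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{gcdvojta} or Proposition \ref{gcdff}, each term of the double sum in \eqref{final} tends to zero. Since $\ell$ is arbitrary, the theorem follows. Formula \eqref{generic} follows from the last assertion of Proposition \ref{oneclass}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{abconly}]
Choose $\ell$ with $Cd^{-\ell}<\epsilon/3$. Finite sets are sparse, and sparseness is preserved by translations and finite unions. By Proposition \ref{gcdsparse}, the double sum in \eqref{final} is thus less than $\epsilon/3$ outside a sparse set of $n$. If the points of $W$ are pairwise related, the double sum is empty.
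\end{proof}

\section{The isotrivial case}\label{iso}

Isotrivial maps were treated by Bridy and Tucker, and their result completes the classification.

\begin{proof}[Proof of Corollary \ref{classification}]
If $\beta$ is exceptional, the fields $K_n$ stabilize. If $\phi$ is postcritically finite, then $\bigcup_{c,m}A_m(c)$ is finite, and we apply Proposition \ref{necessary}, whose proof did not use admissibility.

Suppose that neither holds. If $\phi$ is not isotrivial, Theorem \ref{main} applies. Otherwise, choose a coordinate in which $\phi$ has constant coefficients. By \cite[Theorem 5.1]{BT}, only finitely many primes ramify in $\bigcup K_n$ if $\beta$ is constant in this coordinate, and $\cX(n)$ is nonempty for all large $n$ if it is not.
\end{proof}

\end{document}
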